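# N Soliton Solutions as Global Minimizers of the Conserved Charges of the Vector Higher Order Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-adjoint operator is associated with the $n$ dimensional Lax equation of the vector higher order nonlinear Schrödinger equation. Its moments are polynomials in the local conserved charges. Their $N$th Hankel determinant is nonnegative and vanishes exactly on the solutions with at most $N$ solitons, poles of any multiplicity included. This determines the range of the first $2N+1$ charges. For every attainable value of the first $2N$ charges, the next one attains its minimum, and the global minimizers are precisely the multisolitons with an explicit spectrum. Near the minimum, the excess is comparable to the squared $H^N$ distance from the $N$ solitons. The results also apply to the nonlinear Schrödinger, Manakov, modified KdV and Sasa–Satsuma equations.

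## 1. Introduction

Integrable wave equations possess two kinds of exact structure, soliton solutions and infinitely many conserved charges. For one soliton of the nonlinear Schrödinger (NLS) equation the relation between them is classical: the soliton has the least energy among all pulses of its mass and momentum. It is natural to ask whether the higher charges single out the $N$ soliton solutions in the same way.

Ghosh and Nandy [1] extended the inverse scattering method of Manakov [2] to the $n\times n$ Lax pair of the vector higher order nonlinear Schrödinger (VHNLS) equation. They obtained the charges from coupled Riccati equations, and the $N$ solitons by assuming vanishing reflection and simple poles. Riemann–Hilbert constructions followed, for example [3], and multiple poles can be handled by matrix exponential formulas [4, 5]. These methods describe a soliton through its scattering data. We will show that a single polynomial equation among the first $2N+1$ charges characterizes the solutions with at most $N$ solitons. The field need only belong to the Sobolev space $H^N$, and nothing is assumed about its spectrum.

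The associated variational problem is best understood for the KdV equation. Maddocks and Sachs [6] showed that its $N$ solitons are local constrained minimizers. Global minimality was proved by Albert and Nguyen [7] for $N=2$ and by Laurens [8] for all $N$. Laurens also found constraints for which no minimizer exists. For the focusing NLS and modified KdV equations, whose eigenvalues are complex and may coincide, the corresponding results known to us are local and assume distinct eigenvalues. They are due to Kapitula [9], Alejo and Muñoz [10], Le Coz and Wang [11] and, for two components, Ling and Su [12]. We will solve the global problem for every $N$, every number of components and every attainable constraint. In contrast with KdV, a minimizer always exists.

A further question is how close an approximate minimizer must be to a soliton. The answer in [8] for KdV is qualitative. Koch and Tataru [13] proved uniform stability of scalar NLS multisolitons, using energies minimized at prescribed eigenvalues rather than at prescribed charges. We will bound the distance from the $N$ solitons, above and below, in terms of the charges alone.

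Several tools are borrowed. The operator $A$ below is of Livšic type, and the passage to its real part is classical [14], as is its Jacobi matrix version [15]. Section 4 is a matrix Darboux transformation of the kind treated in [5]. The strategy of removing all solitons at once and restoring them on the zero background comes from [13]. Killip and Visan [16] characterized KdV multisolitons by an extremal property of Blaschke products, which is close in spirit to our approach.

The paper is arranged as follows. Section 2 introduces the self-adjoint operator, and section 3 relates its moments to the charges. Section 4 shows how to remove solitons from a field. The $N$ solitons are characterized in section 5, and the variational problem is solved in section 6. Section 7 gives the distance estimate, and section 8 concludes.

## 2. Evolution Equation and Lax Operator

Let $q$ be a column vector with $d=n-1\ge1$ complex components. The VHNLS equation is

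$$q_t+\epsilon q_{xxx}+3\epsilon(q^\dagger q_x)q+3\epsilon|q|^2q_x=0. \tag{2.1}$$

For $d=1$ it is the Hirota equation, or the modified KdV equation if $q$ is real. For $q=(u,\bar u)^T$ it is the Sasa–Satsuma equation. The NLS and Manakov equations have the same spatial Lax equation and hence the same charges.

We write $D=-i\partial_x$ and $\langle f,g\rangle=\int f^\dagger g\,dx$, and $\|f\|$ is the $L^2(\mathbb R)$ norm. In the spatial Lax equation of [1], put $k=-2\lambda$ and $\Psi=e^{i\lambda x}(f,-g)^T$, with $g$ scalar. It becomes

$$f_x=ikf-qg,\qquad g_x=q^\dagger f. \tag{2.2}$$

Eliminating $g$ with the condition $g(-\infty)=0$ gives $Af=kf$, where

$$Af=Df-iq\int_{-\infty}^x q^\dagger f\,dy. \tag{2.3}$$

The condition $g(-\infty)=-g(+\infty)$ gives instead $Lf=kf$, where

$$L=D-iK,\qquad (Kf)(x)=\tfrac12q(x)\int\operatorname{sgn}(x-y)\,q^\dagger(y)f(y)\,dy. \tag{2.4}$$

For $q\in L^2$ the operator $K$ is bounded and skew-adjoint. Thus $L=L_q$ is self-adjoint on $H^1$, and

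$$A=L-\tfrac i2\,q\langle q,\cdot\rangle. \tag{2.5}$$

The Leibniz rule and the embedding $H^1\subset L^\infty$ give $\|Kf\|_{H^j}\le C\|q\|_{H^j}^2\|f\|_{H^j}$ for integers $j\ge0$. Since $K$ is quadratic in $q$, the same argument controls differences. Hence $q\mapsto L^jq$ maps $H^N$ into $H^{N-j}$ for $j\le N$, and is Lipschitz on bounded sets. Moreover

$$L^jq=D^jq-i\sum_{a=0}^{j-1}D^aKL^{j-1-a}q, \tag{2.6}$$

and the sum is bounded and Lipschitz from bounded sets of $H^{j-1}$ into $L^2$. By induction, $\|q\|_{H^N}$ is bounded in terms of $\|q\|,\dots,\|L^Nq\|$.

Now let $p$ be a monic polynomial of degree $N\ge1$. Let $q,\tilde q\in H^N$ lie in a bounded set of $H^{N-1}$, and put $\sigma=\|p(L_q)q-p(L_{\tilde q})\tilde q\|$. Then (2.6), together with interpolation of $H^{N-1}$ between $L^2$ and $H^N$, gives

$$C^{-1}\sigma\le\|q-\tilde q\|_{H^N}\le C\big(\sigma+\|q-\tilde q\|\big). \tag{2.7}$$

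The constant is uniform when the coefficients of $p$ are bounded.

## 3. Riccati Equation and Hankel Determinants

With $\Gamma=i\gamma$, the Riccati equations of [1] read

$$(k-D)\gamma=q-(q^\dagger\gamma)\gamma. \tag{3.1}$$

For Schwartz $q$ there is a unique formal solution $\gamma=\sum_{j\ge0}c_jk^{-j-1}$, given by

$$c_0=q,\qquad c_{j+1}=Dc_j-\sum_{a+l=j-1}(q^\dagger c_a)c_l .$$

We put $E_j=\int q^\dagger c_j\,dx$ and $\mathcal E=\sum_jE_jk^{-j-1}$. Each $E_j$ is a constant multiple of the conserved charge $H_{j+1}$ of [1]. The first three are

$$E_0=\int|q|^2dx,\qquad E_1=\int q^\dagger Dq\,dx,\qquad E_2=\int(|q_x|^2-|q|^4)\,dx .$$

Let us compare them with the real moments $s_j=\langle q,L^jq\rangle$. Introduce the formal series

$$w=\sum_js_jk^{-j-1},\qquad f=\sum_jk^{-j-1}L^jq,\qquad g=1-\tfrac i2\int\operatorname{sgn}(x-y)\,q^\dagger f\,dy .$$

The identity $(k-L)f=q$ says that $(k-D)f=qg$. Also $Dg=-q^\dagger f$. It follows that $f/g$ solves (3.1), so $f=g\gamma$ and $(\ln g)_x=-iq^\dagger\gamma$. Since $g(\pm\infty)=1\mp iw/2$, integration yields

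$$e^{-i\mathcal E}=\frac{1-iw/2}{1+iw/2},\qquad\text{that is,}\qquad w=2\tan\frac{\mathcal E}{2}. \tag{3.2}$$

Thus $s_j$ equals $E_j$ plus a polynomial in $E_0,\dots,E_{j-1}$, and this relation can be inverted. For example,

$$\begin{gathered}
s_0=E_0,\qquad s_1=E_1,\qquad s_2=E_2+\tfrac1{12}E_0^3,\qquad s_3=E_3+\tfrac14E_0^2E_1,\\
s_4=E_4+\tfrac14(E_0^2E_2+E_0E_1^2)+\tfrac1{120}E_0^5 .
\end{gathered}$$

For $a,l\le N$, the expression $s_{a+l}=\langle L^aq,L^lq\rangle$ is continuous on $H^N$. Hence $E_0,\dots,E_{2N}$ extend continuously to $H^N$ and obey the same relations there. By section 2 they bound the $H^N$ norm.

We now define

$$\Delta_N=\det\,(s_{a+l})_{a,l=0}^N . \tag{3.3}$$

This is a polynomial in $E_0,\dots,E_{2N}$ that does not depend on $d$. It is also the Gram determinant of $q,Lq,\dots,L^Nq$. Therefore **$\Delta_N\ge0$ on $H^N$, with equality exactly when these vectors are linearly dependent.**

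## 4. Invariant Subspaces and Darboux Transformation

Let $q\in L^2$, and let $\mathcal K\subset H^1$ be an $N$ dimensional subspace invariant under $A$. Arrange an orthonormal basis of $\mathcal K$ as the columns of a $d\times N$ matrix $U(x)$. Define the $N\times N$ matrix $T$ by $AU=UT^\dagger$, and put

$$\phi=\int_{-\infty}^xq^\dagger U\,dy,\qquad G=\int_{-\infty}^xU^\dagger U\,dy,\qquad b=\int U^\dagger q\,dy .$$

Then

$$U_x=iUT^\dagger-q\phi,\qquad \phi_x=q^\dagger U. \tag{4.1}$$

Differentiating $U^\dagger U+\phi^\dagger\phi$ and integrating from $-\infty$, we find

$$U^\dagger U+\phi^\dagger\phi=i(GT^\dagger-TG). \tag{4.2}$$

At $x=+\infty$ this gives

$$T-T^\dagger=i\,bb^\dagger. \tag{4.3}$$

The eigenvalues of $T$ lie in the open upper half plane. Indeed, (4.3) excludes the lower half plane. If $T^\dagger v=kv$ with $k$ real, then $(f,g)=(Uv,\phi v)$ solves (2.2), so $|f|^2+|g|^2$ is constant. It vanishes at $-\infty$, which forces $v=0$.

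The matrix $G(x)$ is invertible for every $x$. If $G(x)v=0$, then $Uv$ and $\phi v$ vanish on $(-\infty,x]$, and by (4.1) so does $UT^\dagger v$. A nonzero kernel of $G(x)$ would thus contain an eigenvector $v$ of $T^\dagger$. Uniqueness for (2.2) would then give $Uv\equiv0$, which is impossible.

We may therefore define

$$S=G^{-1},\qquad F=US,\qquad h=\phi S,\qquad q_0=q-FS^{-1}h^\dagger . \tag{4.4}$$

From the definitions and (4.2),

$$S_x=-F^\dagger F,\qquad F^\dagger F+h^\dagger h=i(T^\dagger S-ST). \tag{4.5}$$

Using $FS^{-1}h^\dagger=Uh^\dagger$ and $\phi F^\dagger=hU^\dagger$, we obtain

$$\begin{aligned}
F_x&=iUT^\dagger S-qh-UF^\dagger F=iFT-q_0h,\\
h_x&=q^\dagger F-\phi F^\dagger F=q_0^\dagger F .
\end{aligned}\tag{4.6}$$

So $(F,h)$ solves the Lax equation for the new field $q_0$, with the matrix spectral parameter $T$.

It remains to compute the size of $q_0$. We have

$$(\phi S\phi^\dagger)_x=2\operatorname{Re}(q^\dagger Uh^\dagger)-|Uh^\dagger|^2=|q|^2-|q_0|^2 .$$

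The quantity $\phi S\phi^\dagger$ is the squared norm of the projection of $q$ on the columns of $U$ in $L^2(-\infty,x)$. It tends to $0$ at $-\infty$ and to $|b|^2$ at $+\infty$. Consequently

$$\|q_0\|^2=\|q\|^2-|b|^2=\operatorname{dist}_{L^2}(q,\mathcal K)^2 . \tag{4.7}$$

## 5. N Soliton Solutions

Let $T$ be an $N\times N$ matrix with spectrum in the open upper half plane, and let $b$ satisfy (4.3). Let $B$ be a $d\times N$ matrix that annihilates no eigenvector of $T$. We call

$$q=F(I+W)^{-1}b,\qquad F=Be^{iTx},\qquad W=\int_x^\infty F^\dagger F\,dy \tag{5.1}$$

an *$N$ soliton* with *spectral polynomial* $P(k)=\det(k-T)=\prod_j(k-z_j)$. The zero field is the $0$ soliton.

The condition on $B$ is equivalent to $W>0$. Since $W(x)=e^{-iT^\dagger x}W(0)e^{iTx}$, it is also equivalent to $(I+W)^{-1}\to0$ as $x\to-\infty$. Arbitrary roots $z_j$ in the upper half plane occur: take $b_j=(2\operatorname{Im}z_j)^{1/2}$, and $T$ upper triangular with $T_{jj}=z_j$ and $T_{jl}=ib_jb_l$ for $j<l$.

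When the roots are distinct, diagonalizing $T$ turns (5.1) into

$$q=\sum_{j,l}F_j(S^{-1})_{jl},\qquad S_{jl}=\frac{1+F_j^\dagger F_l}{i(\bar z_j-z_l)},\qquad F_j=\nu_je^{iz_j(x-x_j)}, \tag{5.2}$$

with arbitrary unit vectors $\nu_j$ and real $x_j$. These are the usual simple pole $N$ solitons [1–3]. Repeated roots give the multiple pole solitons [4, 5]. The evolution (2.1) replaces $B$ by $Be^{i\epsilon T^3t}$, a known fact that our proofs do not use.

Let us find the charges of (5.1). Put $G=(I+W)^{-1}$ and $U=FG$, so that $q=Ub$. Then $G_x=U^\dagger U$, $G(-\infty)=0$ and $G(+\infty)=I$. Hence the columns of $U$ are orthonormal, and $\int_{-\infty}^xq^\dagger U\,dy=b^\dagger G$. Since $F^\dagger F=i(T^\dagger W-WT)$, equation (4.3) gives

$$U_x=iU\big[(I+W)T+T^\dagger W-WT\big]G=iUT^\dagger-q\,b^\dagger G .$$

Repeated differentiation shows that $q$ belongs to every $H^j$. The same equation says that $AU=UT^\dagger$, and by (2.5),

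$$LU=UJ,\qquad J=T-\tfrac i2bb^\dagger=J^\dagger,\qquad s_j=b^\dagger J^jb. \tag{5.3}$$

The vector $b$ is cyclic for $J$, because an eigenvector of $J$ orthogonal to $b$ would give $T$ a real eigenvalue. Hence $\Delta_j>0$ for $j<N$, and $\Delta_j=0$ for $j\ge N$.

Put $p(k)=\det(k-J)$. Then $w=b^\dagger(k-J)^{-1}b=r/p$, where $r$ is a real polynomial of degree $N-1$. The formula for the determinant of a rank one perturbation gives

$$P=p-\tfrac i2r,\qquad p(L)q=0. \tag{5.4}$$

By (3.2), $e^{-i\mathcal E}=\prod_l(k-z_l)/(k-\bar z_l)$. Therefore

$$E_j=\frac2{j+1}\sum_{l=1}^N\operatorname{Im}z_l^{\,j+1}. \tag{5.5}$$

Conversely, let $q\in H^N$ be nonzero with $\Delta_N=0$. For some $M$ with $1\le M\le N$, the vectors $q,\dots,L^{M-1}q$ are independent and span an $L$ invariant subspace $\mathcal K\subset H^1$. As $q\in\mathcal K$, this subspace is also $A$ invariant, and (4.7) gives $q_0=0$.

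By (4.6), $F=Be^{iTx}$, and $h$ is constant and equal to its limit $b^\dagger$ at $+\infty$. By (4.5), $S=I+W$. Also $S^{-1}=G\to0$ at $-\infty$, which is the condition on $B$. So (4.4) reduces to (5.1), and we have proved the following.

**Theorem 1.** *Every $q\in H^N(\mathbb R;\mathbb C^d)$ satisfies $\Delta_N(E_0,\dots,E_{2N})\ge0$. Equality holds if and only if $q$ is an $M$ soliton with $M\le N$. In that case $M$ is the least index with $\Delta_M=0$.*

## 6. N Solitons as Global Minimizers

Fix $N\ge1$ and $\mathbf e=(e_0,\dots,e_{2N-1})\in\mathbb R^{2N}$. We wish to minimize $E_{2N}$ on

$$\mathcal C_{\mathbf e}=\{q\in H^N:\ E_j(q)=e_j\ \text{ for }0\le j<2N\}.$$

Through (3.2), $\mathbf e$ fixes $s_0,\dots,s_{2N-1}$. Let $\Omega_N$ be the open set of those $\mathbf e$ for which $\Delta_0,\dots,\Delta_{N-1}$ are positive.

Suppose first that $\mathbf e\in\Omega_N$. We use the classical construction of the moment problem [17]. The rule $(k^a,k^l)=s_{a+l}$ defines an inner product on polynomials of degree less than $N$. It also determines a unique real monic polynomial $p_{\mathbf e}$ of degree $N$ orthogonal to all of them.

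On this space, let $J$ be multiplication by $k$ modulo $p_{\mathbf e}$, and let $b$ be the polynomial $1$. Since $(k^a,Jk^l)=s_{a+l+1}$ for $a,l<N$, the operator $J$ is Hermitian. Moreover $b$ is cyclic, and $b^\dagger J^jb=s_j$ for $j<2N$.

Put $T_{\mathbf e}=J+\frac i2bb^\dagger$. By cyclicity, no eigenvector of $T_{\mathbf e}$ is orthogonal to $b$, so its spectrum lies in the open upper half plane. Its characteristic polynomial is

$$P_{\mathbf e}=p_{\mathbf e}-\tfrac i2\Big[p_{\mathbf e}(k)\sum_{j<N}s_jk^{-j-1}\Big]_+, \tag{6.1}$$

where $[\,\cdot\,]_+$ denotes the polynomial part. With $B=\nu b^\dagger$ for a unit vector $\nu$, formula (5.1) gives an $N$ soliton, which lies in $\mathcal C_{\mathbf e}$ by (5.3).

By (5.5), every $N$ soliton with polynomial $P_{\mathbf e}$ lies in $\mathcal C_{\mathbf e}$. Conversely, for an $N$ soliton in $\mathcal C_{\mathbf e}$, equation (5.4) forces $p=p_{\mathbf e}$ and then $P=P_{\mathbf e}$.

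For arbitrary $q\in\mathcal C_{\mathbf e}$, the vector $p_{\mathbf e}(L)q$ is the component of $L^Nq$ orthogonal to $q,\dots,L^{N-1}q$. Its squared norm is $\Delta_N/\Delta_{N-1}$, which equals $E_{2N}(q)$ plus a function of $\mathbf e$. Evaluating this function on the soliton, we arrive at the identity

$$\boxed{\,E_{2N}(q)-\mu(\mathbf e)=\|p_{\mathbf e}(L)q\|^2=\frac{\Delta_N}{\Delta_{N-1}}\,},\qquad \mu(\mathbf e)=\frac2{2N+1}\sum_{l=1}^N\operatorname{Im}z_l^{2N+1}, \tag{6.2}$$

where the $z_l$ are the roots of $P_{\mathbf e}$. Every value $e_{2N}>\mu(\mathbf e)$ is attained as well. Indeed $(\mathbf e,e_{2N},0)\in\Omega_{N+1}$, and the construction supplies an $N+1$ soliton with these charges.

Suppose next that $\mathbf e\notin\Omega_N$ and $\mathcal C_{\mathbf e}$ is nonempty. There is a least $M<N$ with $\Delta_M=0$. By Theorem 1, every element of $\mathcal C_{\mathbf e}$ is an $M$ soliton. Its polynomial is fixed by $e_0,\dots,e_{2M-1}$, and (5.5) then fixes all its charges. We summarize.

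**Theorem 2.** *Whenever $\mathcal C_{\mathbf e}$ is nonempty, $E_{2N}$ attains its minimum on it.*

*(a) If $\mathbf e\in\Omega_N$, then $\mathcal C_{\mathbf e}$ is nonempty and the range of $E_{2N}$ on it is $[\mu(\mathbf e),\infty)$. The global minimizers are exactly the $N$ solitons with spectral polynomial (6.1).*

*(b) If $\mathbf e\notin\Omega_N$, then $\mathcal C_{\mathbf e}$ is either empty or the set of all $M$ solitons with one spectral polynomial, for some $M<N$. In the latter case $E_{2N}$ is constant on it.*

In particular, every $N$ soliton is a global minimizer for its own constraints.

Let us now specialize to real fields. For real $q$ the operator $iL$ is real, so the odd moments vanish, and by (3.2) so do the odd charges. Conversely, suppose that the odd entries of $\mathbf e\in\Omega_N$ vanish. In the basis $(ik)^a$, the inner product, the matrix $iJ$ and the vector $b$ are all real. They remain real after orthonormalization, so the soliton constructed above is real when $\nu$ is real.

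**Theorem 2 therefore holds within real fields, with only $E_0,E_2,\dots,E_{2N-2}$ prescribed.** This covers the modified KdV equation. It also covers the Sasa–Satsuma equation, because $(u,\bar u)$ is a constant unitary rotation of $\sqrt2(\operatorname{Re}u,\operatorname{Im}u)$.

For $N=1$ the inequality $\Delta_1\ge0$ reads $E_2\ge E_1^2/E_0-E_0^3/12$. This is the classical sharp Gagliardo–Nirenberg inequality on the line, with the momentum included. For $N=2$ and a nonzero real field we obtain

$$E_4\ \ge\ \frac{E_2^2}{E_0}-\frac{E_0^2E_2}{12}-\frac{E_0^5}{720}, \tag{6.3}$$

where $E_4=\int(q_{xx}^2-10q^2q_x^2+2q^6)\,dx$ if $d=1$. When $E_2>-E_0^3/12$, the minimizers have the roots

$$z_\pm=\frac{iE_0}4\pm\sqrt{\frac{E_2}{E_0}+\frac{E_0^2}{48}} .$$

They are two solitons, double pole solitons or breathers according as $E_2$ is less than, equal to or greater than $-E_0^3/48$. Thus the breathers studied locally in [10] are the only global minimizers at their mass and energy.

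## 7. Distance from the N Soliton Solutions

We now make Theorem 2 quantitative. Let $\mathbf e$ range over a compact subset of $\Omega_N$. Constants $C$ will depend only on this set, $N$ and $d$, and $|P-\tilde P|$ will denote the distance between coefficient vectors. For $q\in\mathcal C_{\mathbf e}$ put

$$\delta^2=E_{2N}(q)-\mu(\mathbf e).$$

The constraints bound $q$ in $H^{N-1}$. We construct an $N$ soliton within $C\delta$ of $q$, assuming first that $\delta$ is smaller than a suitable constant $\delta_0$.

**An exactly invariant subspace.** Let $\pi$ be the orthogonal projection on the span of $q,\dots,L^{N-1}q$. The operator $R=(1-\pi)L\pi$ annihilates $L^jq$ for $j<N-1$ and sends $L^{N-1}q$ to $p_{\mathbf e}(L)q$. So it has rank at most one, and $\|R\|\le C\delta$ by (6.2).

The operator $A_0=A-R-R^\dagger$ commutes with $\pi$. It acts as $T_{\mathbf e}^\dagger$ on the range of $\pi$ and is self-adjoint on the orthogonal complement. Choose one contour in the lower half plane that encloses the spectra of all the $T_{\mathbf e}^\dagger$. On it $\rho=(k-A_0)^{-1}$ is uniformly bounded, and

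$$(k-A)^{-1}-\rho=\sum_{l\ge1}\rho\,\big[(R+R^\dagger)\rho\big]^l .$$

The $l$th term has rank at most two and norm at most $(C\delta)^l$. The first term is off-diagonal with respect to $\pi$ and so has zero trace.

Integrating around the contour, we see that the Riesz projection of $A$ differs from $\pi$ by $O(\delta)$. Its range $\mathcal K\subset H^1$ is $N$ dimensional and $A$ invariant, and $\operatorname{dist}(q,\mathcal K)\le C\delta$. Integrating the trace against $k^j$ for $j\le N$, we see that the power sums of the enclosed eigenvalues change by $O(\delta^2)$.

Apply section 4 to $\mathcal K$, and put $\tilde P=\det(k-T)$. Then (4.7) and Newton's identities give

$$\|q_0\|\le C\delta,\qquad|\tilde P-P_{\mathbf e}|\le C\delta^2. \tag{7.1}$$

**The field as a projection.** Introduce

$$X=\begin{pmatrix}F\\h\end{pmatrix},\qquad\Pi=\begin{pmatrix}I_d&0\\0&0\end{pmatrix},\qquad Q_0=\begin{pmatrix}0&-q_0\\q_0^\dagger&0\end{pmatrix}.$$

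Let $\mathcal V\subset L^2((0,\infty);\mathbb C^n)$ be the finite dimensional space of solutions $\psi(y)$ of $\tilde P(D_y)\psi=0$, where $D_y=-i\partial_y$. Let $\mathrm{ev}$ denote evaluation at $y=0$. Define $\Lambda(x):\mathbb C^N\to\mathcal V$ by $(\Lambda v)(y)=X(x)e^{iTy}v$. Equations (4.5) and (4.6) give

$$\Lambda^\dagger\Lambda=S,\qquad D_y\Lambda=\Lambda T,\qquad\Lambda_x=(i\Pi D_y+Q_0)\Lambda. \tag{7.2}$$

The orthogonal projection on the range of $\Lambda$ is $\Theta=\Lambda S^{-1}\Lambda^\dagger$. By (4.4), $q-q_0$ is the upper right block of $\mathrm{ev}\,\Theta\,\mathrm{ev}^\dagger=XS^{-1}X^\dagger$.

Choose a fixed contour in a half plane $\operatorname{Im}k\ge\eta>0$ that encloses the roots of $\tilde P$ and stays at a fixed distance from them. If $\mathcal V$ is parametrized by Cauchy data at $y=0$, its inner product depends continuously on $\tilde P$, even at multiple roots. By compactness, $\mathrm{ev}$ is uniformly bounded, and so is $(k-D_y)^{-1}$ on the contour. Since no nonzero $\psi\in\mathcal V$ vanishes on $(0,1)$, there is also a uniform $\theta<1$ with

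$$\int_1^\infty|\psi|^2dy\le\theta\int_0^\infty|\psi|^2dy\qquad(\psi\in\mathcal V). \tag{7.3}$$

**Removal of the background.** For $\operatorname{Im}k\ge\eta$, define the blocks of an $n\times n$ matrix $m(x,k)$ by

$$\begin{aligned}
m_{11}&=I-\int_{-\infty}^xq_0m_{21}\,dx',& m_{12}&=-\int_{-\infty}^xe^{ik(x-x')}q_0m_{22}\,dx',\\
m_{21}&=-\int_x^\infty e^{ik(x'-x)}q_0^\dagger m_{11}\,dx',& m_{22}&=1+\int_{-\infty}^xq_0^\dagger m_{12}\,dx' .
\end{aligned}$$

By Young's inequality, eliminating the off-diagonal blocks gives contractions on $L^\infty$ with constant at most $\|q_0\|^2/\eta$. The solution is holomorphic in $k$ and satisfies $m_x=ik[\Pi,m]+Q_0m$. Its diagonal blocks differ from the identity by $O(\delta^2)$. Its off-diagonal blocks are bounded by $C\omega(x)$, where $\omega=e^{-\eta|\cdot|}*|q_0|$ satisfies $\|\omega\|+\|\omega\|_\infty\le C\delta$.

On $\mathcal V$ define $m(x)=\frac1{2\pi i}\oint m(x,k)(k-D_y)^{-1}dk$. This operator commutes with $D_y$, and

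$$m_x=[i\Pi D_y,m]+Q_0m,\qquad\|m-I\|\le C\delta\le\tfrac12,\qquad\|[\Pi,m]\|\le C\omega. \tag{7.4}$$

Hence $\tilde\Lambda=m^{-1}\Lambda$ satisfies $D_y\tilde\Lambda=\tilde\Lambda T$ and $\tilde\Lambda_x=i\Pi D_y\tilde\Lambda$. It is therefore built, in the same way as $\Lambda$, from $\tilde F=\tilde Be^{iTx}$ and a constant row $\tilde h$. Its Gram matrix is

$$\tilde S=S_0+\int_x^\infty\tilde F^\dagger\tilde F\,dy,\qquad S_0=\int_0^\infty e^{-iT^\dagger y}\tilde h^\dagger\tilde h\,e^{iTy}dy .$$

By (7.4), $S/4\le\tilde S\le4S$. The limit $x\to+\infty$ gives $S_0>0$, and the limit $x\to-\infty$ gives $\tilde S^{-1}\to0$.

Change the basis of $\mathbb C^N$ so that $S_0=I$. The identity $i(T^\dagger S_0-S_0T)=\tilde h^\dagger\tilde h$ then becomes (4.3), with $b=\tilde h^\dagger$. Consequently $\tilde q=\tilde F\tilde S^{-1}\tilde h^\dagger$ is an $N$ soliton with spectral polynomial $\tilde P$. In this basis we write $\tilde S=I+W$.

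**Comparison of the two fields.** For $0\le s\le1$ put $m_s=I+s(m-I)$, and let $\Theta_s$ be the orthogonal projection on the range of $m_s\tilde\Lambda$. Then $\Theta_1=\Theta$, while $\Theta_0$ gives $\tilde q$. With $\tau=(m-I)m_s^{-1}$,

$$\partial_s\Theta_s=(1-\Theta_s)\tau\Theta_s+\Theta_s\tau^\dagger(1-\Theta_s).$$

By (7.4), $\|\tau\|\le C\delta$ and $\|[\Pi,\tau]\|\le C\omega$. Taking the commutator with $\Pi$, we find

$$\|\partial_s[\Pi,\Theta_s]\|\le C\delta\,\|[\Pi,\Theta_s]\|+C\omega .$$

The upper right block of $\Theta_s$ is $\Pi[\Pi,\Theta_s]$. Gronwall's inequality thus gives, at every $x$,

$$|q-q_0-\tilde q|\le C\|[\Pi,\Theta_1-\Theta_0]\|\le C\delta\,\|[\Pi,\Theta_0]\|+C\omega. \tag{7.5}$$

Since $\tilde\Lambda^\dagger\Pi\tilde\Lambda=W$ and $\tilde\Lambda^\dagger(1-\Pi)\tilde\Lambda=I$, estimation by the Hilbert–Schmidt norm gives

$$\|[\Pi,\Theta_0]\|^2\le\operatorname{tr}W(I+W)^{-2}\le\sum_{j=1}^N\min(w_j,1/w_j),$$

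where the $w_j(x)$ are the ordered eigenvalues of $W(x)$. By (7.3), $W(x+1)\le\theta W(x)$, and hence $w_j(x+1)\le\theta w_j(x)$. Summing two geometric series over the points $x+\mathbb Z$, we obtain

$$\int\|[\Pi,\Theta_0]\|^2dx\le\frac{2N}{1-\theta}.$$

This bound does not depend on the positions of the solitons. With (7.1) and (7.5) it gives $\|q-\tilde q\|\le C\delta$.

By (5.5), $\tilde q$ is bounded in $H^N$. By (5.4) and (7.1), $\|p_{\mathbf e}(L_{\tilde q})\tilde q\|\le C\delta^2$. Hence (2.7) and (6.2) give

$$\|q-\tilde q\|_{H^N}\le C\delta. \tag{7.6}$$

If $\delta\ge\delta_0$, we take for $\tilde q$ any minimizer. Then (2.7) bounds the distance by $C(1+\delta)$, and (7.6) holds again with a larger constant.

**The reverse inequality.** Let $\delta\le1$, so that $q$ is bounded in $H^N$, and let $\tilde q$ be any $N$ soliton. If $\|q-\tilde q\|_{H^N}$ is below a small constant, the charges of $\tilde q$ lie in a compact subset of $\Omega_N$. Its polynomial $\tilde p$ from (5.4) then has bounded coefficients. Since $p_{\mathbf e}$ minimizes $\|p(L_q)q\|$ among monic polynomials of degree $N$, (2.7) gives

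$$\delta\le\|\tilde p(L_q)q\|\le C\|q-\tilde q\|_{H^N}.$$

If the distance exceeds that small constant, the same conclusion follows from $\delta\le1$. When $\tilde q$ is a minimizer, (2.7) with $p=p_{\mathbf e}$ gives this inequality for all $\delta$.

**Simple roots.** Suppose finally that $P_{\mathbf e}$ has simple roots throughout the compact set. For small $\delta$, the roots of $\tilde P$ are then within $C\delta^2$ of those of $P_{\mathbf e}$. Write $\tilde q$ in the form (5.2), and move its roots along segments to those of $P_{\mathbf e}$, keeping $\nu_j$ and $x_j$ fixed.

To estimate the change, regard the field as the function $\Phi(z,X)=FS^{-1}h^\dagger$ of the roots and of nonzero columns $X_j=(F_j,h_j)$, where $S_{jl}=X_j^\dagger X_l/[i(\bar z_j-z_l)]$. This function has three properties:

- It is smooth, because $S$ is the Gram matrix of the independent functions $X_je^{iz_jy}$.
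- It is unchanged when the columns are rescaled.
- It vanishes when every column has $F_j=0$ or $h_j=0$, because $S$ is then block diagonal.

On columns of length between $1$ and $2$ we therefore have $|\partial_X\Phi|\le C$ and $|\partial_z\Phi|\le C\sum_j\min(|F_j|,|h_j|)$.

Take $X_j=(\nu_je^{iz_j(x-x_j)},1)$ for $x\ge x_j$, and $X_j=(\nu_j,e^{-iz_j(x-x_j)})$ for $x<x_j$. The total derivative of (5.2) with respect to the roots is then bounded by

$$C\sum_j(1+|x-x_j|)e^{-\eta|x-x_j|}.$$

So the field moves by at most $C\delta^2$ in $L^2$ and ends at a minimizer. By (2.7), this minimizer is within $C\delta$ of $q$ in $H^N$. Collecting these estimates, we obtain the following.

**Theorem 3.** *Let $\mathbf e$ lie in a compact subset of $\Omega_N$, let $q\in\mathcal C_{\mathbf e}$, and put $\delta^2=E_{2N}(q)-\mu(\mathbf e)$.*

*(a) There is an $N$ soliton $\tilde q$, with spectral polynomial $\tilde P$, such that $\|q-\tilde q\|_{H^N}\le C\delta$ and $|\tilde P-P_{\mathbf e}|\le C\delta^2$. If $\delta\le1$, no $N$ soliton is closer to $q$ than $\delta/C$ in $H^N$.*

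*(b) If $P_{\mathbf e}$ has simple roots throughout the compact set, and $\mathcal M_{\mathbf e}$ denotes the set of global minimizers, then for all $q\in\mathcal C_{\mathbf e}$*

$$C^{-1}\operatorname{dist}_{H^N}(q,\mathcal M_{\mathbf e})^2\le E_{2N}(q)-\mu(\mathbf e)\le C\operatorname{dist}_{H^N}(q,\mathcal M_{\mathbf e})^2 .$$

Both $\mathbf e$ and $\delta$ are constant along any $H^N$ solution that conserves the charges. By part (a), such a solution starting within a small distance $\varepsilon$ of an $N$ soliton stays within $C\varepsilon$ of the $N$ solitons for as long as it exists. This holds for any number of components and any pole multiplicities. The scalar case of this consequence is contained in [13], and stability for two components with distinct poles is proved in [12].

## 8. Conclusion

We have shown that the conserved charges and the $N$ soliton solutions of the VHNLS equation are tied together by one Hankel determinant. The determinant is nonnegative and vanishes exactly on solutions with at most $N$ solitons. It gives the full range of the charges and identifies the multisolitons as the global constrained minimizers, for every attainable constraint. Near the minimum it also measures the squared distance from the $N$ solitons.

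The constants in Theorem 3 come from compactness and are not explicit. When $P_{\mathbf e}$ has a multiple root, we estimate the distance to $N$ solitons whose polynomial is within $C\delta^2$ of $P_{\mathbf e}$. The rate of approach to those with exactly the polynomial $P_{\mathbf e}$ is not determined here.
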